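\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\wind}{wind}

\title{Groups without $3$-chromatic Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group has no Cayley graph of chromatic number $3$ if and only if it is abelian of exponent dividing $4$ or is the direct product of the quaternion group with an elementary abelian $2$-group. This removes the commutativity hypothesis from a theorem of Krebs and Sankar and answers one of their questions. We also show that, for $r<4$, a connected conjugation-invariant Cayley graph of an amenable group has a circular $r$-coloring only if some character of the group is such a coloring. From this we determine all circular chromatic numbers below $4$ that these graphs attain. For abelian groups, this sharpens a recent theorem of Enami and Matsushita and removes its finite generation hypothesis.
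\end{abstract}

\maketitle

\section{Introduction}

Call a subset $S$ of a group $G$ \emph{symmetric} if $S=S^{-1}$ and $1\notin S$. The \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, with $x$ joined to $xs$ for each $s\in S$. It is connected exactly when $S$ generates $G$. Groups and graphs in this paper may be infinite, and we use the axiom of choice freely. A graph is \emph{$k$-chromatic} if its chromatic number is exactly $k$.

Payan \cite{Pay} discovered that no Cayley graph on $(\Z/2\Z)^m$ is $3$-chromatic. Using a discrete fundamental group, Krebs and Sankar found all abelian groups with this property.

\begin{theorem}[Krebs--Sankar \cite{KS}]\label{thm:KS}
An abelian group has no $3$-chromatic Cayley graph if and only if its exponent divides $4$.
\end{theorem}

Here the \emph{exponent} $\exp(G)$ is the least common multiple of the orders of the elements of $G$; we write $\exp(G)=\infty$ if these orders have no finite bound.

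Enami and Matsushita \cite{EM1,EM2} have since refined Theorem~\ref{thm:KS} by means of circular colorings. Write $\|t\|$ for the distance from $t\in\R/\Z$ to $0$. For real $r\geq2$, a \emph{circular $r$-coloring} of a graph $X$ is a map $f:V(X)\to\R/\Z$ with $\|f(x)-f(y)\|\geq 1/r$ for every edge $xy$. The \emph{circular chromatic number} $\chi_c(X)$ is the infimum of the $r$ for which such a map exists. If $X$ has an edge, then $\chi(X)=\lceil\chi_c(X)\rceil$ (see \cite{Vin,Zhu}; the infinite case follows by compactness). Thus $X$ is $3$-chromatic exactly when $2<\chi_c(X)\leq3$.

\begin{theorem}[Enami--Matsushita \cite{EM2}]\label{thm:EM}
Let $G$ be an abelian group and $k\geq2$ an integer. If $\exp(G)\in\{1,\ldots,k\}\cup\{2,4,\ldots,2k\}$, then no Cayley graph on $G$ has $2<\chi_c<2+\frac{2}{k-1}$. Otherwise some Cayley graph on $G$ has $2<\chi_c\leq2+\frac2k$, and it can be chosen connected if $G$ is finitely generated.
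\end{theorem}

Both theorems concern abelian groups. Krebs and Sankar \cite[Section 5.2]{KS} observed that to extend Theorem~\ref{thm:KS} to all groups one must decide which nonabelian groups of exponent $4$ have a $3$-chromatic Cayley graph, and they posed this as a question. Our main theorem answers it. We write $Q_8$ and $D_8$ for the quaternion and dihedral groups of order $8$. A \emph{section} of a group is a quotient of one of its subgroups.

\begin{theorem}\label{thm:main}
For an arbitrary group $G$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No Cayley graph on $G$ is $3$-chromatic.
\item No Cayley graph on $G$ has $2<\chi_c<4$.
\item No section of $G$ is isomorphic to $D_8$, to $\Z/8\Z$, or to $\Z/p\Z$ for an odd prime $p$.
\item Either $G$ is abelian of exponent dividing $4$, or $G\cong Q_8\times E$ for a possibly trivial elementary abelian $2$-group $E$.
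\end{enumerate}
\end{theorem}

The fundamental group criteria of \cite{KS,EM1,EM2} can rule out a coloring, but they do not decide colorability; see \cite[Section 5.4]{KS}. Our second result is an exact criterion. Say that $S$ and $\Cay(G,S)$ are \emph{normal} if $S$ is a union of conjugacy classes. Every Cayley graph on a group in Theorem~\ref{thm:main}(d), or on any abelian group, is normal. A \emph{character} of $G$ will mean a homomorphism $G\to\R/\Z$. The criterion applies to amenable groups, a class that contains all finite groups and all solvable groups.

\begin{theorem}\label{thm:character}
Let $G$ be an amenable group, let $S$ be a normal symmetric generating set, and let $2\leq r<4$. Then $\Cay(G,S)$ has a circular $r$-coloring if and only if some character $\phi$ of $G$ satisfies $\|\phi(s)\|\geq1/r$ for all $s\in S$.
\end{theorem}

Coloring by characters is a standard source of upper bounds; see for instance \cite{Kat,GKM}. The content of the theorem is that below $4$ no other coloring does better. Its abelian case is close to Katznelson's question \cite{Kat} on chromatic numbers and Bohr recurrence and may be known to specialists, so we claim no priority for that case.

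Theorem~\ref{thm:EM} locates the least circular chromatic number above $2$. With Theorem~\ref{thm:character} we can list all of them up to $4$.

\begin{theorem}\label{thm:spectrum}
Let $G$ be an amenable group, let $N=\exp(G/[G,G])$, and let $2<r<4$. There is a connected normal Cayley graph on $G$ with $\chi_c=r$ if and only if $N=\infty$ or $N/r$ is an integer. In particular, $G$ has a connected normal $3$-chromatic Cayley graph if and only if $N\notin\{1,2,4\}$.
\end{theorem}

When $G$ is abelian, disconnected Cayley graphs give no further values, since their components are Cayley graphs on subgroups. Theorem~\ref{thm:spectrum} therefore contains Theorem~\ref{thm:EM}. It also shows that finite generation is needed neither there nor in \cite[Theorem 5.1]{KS}, the connected version of Theorem~\ref{thm:KS}. As a nonabelian example, it implies that no normal Cayley graph on a symmetric group of degree at least $5$, or on a finite nonabelian simple group, is $3$-chromatic.

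Section~\ref{sec:constructions} contains the constructions and the group theory behind Theorem~\ref{thm:main}. Section~\ref{sec:winding} sets up winding numbers for circular colorings. In Section~\ref{sec:obstructions} we prove Theorem~\ref{thm:character} and deduce Theorems~\ref{thm:main} and~\ref{thm:spectrum}. Section~\ref{sec:remarks} gives counterexamples to several natural strengthenings and discusses chromatic numbers greater than $3$, for which the classification remains open.

\section{Groups with a $3$-Chromatic Cayley Graph}\label{sec:constructions}

Our examples come from small groups by way of the following standard lemma; compare \cite{Bab,GK}.

\begin{lemma}\label{lem:lift}
Let $H\leq G$, let $\pi:H\to Q$ be a surjective homomorphism, let $T\subset Q$ be nonempty and symmetric, and put $S=\pi^{-1}(T)$. Then $\Cay(G,S)$ and $\Cay(Q,T)$ have the same circular chromatic number. If $T$ generates $Q$, then $S$ generates $H$. If $T$ is normal in $Q$, then $S$ is normal in $H$.
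\end{lemma}

\begin{proof}
The map $\pi$ is a graph homomorphism $\Cay(H,S)\to\Cay(Q,T)$, and any right inverse of $\pi$ as a map of sets is a graph homomorphism in the other direction. The graph $\Cay(G,S)$ consists of one copy of $\Cay(H,S)$ on each left coset of $H$. This proves the first claim. Since $S$ contains a coset of $\ker\pi$, the subgroup $\langle S\rangle$ contains $\ker\pi$, which gives the second. The third is immediate.
\end{proof}

For positive integers $n\geq2d$, the \emph{circular clique}
\[
K_{n/d}=\Cay(\Z/n\Z,\{d,d+1,\ldots,n-d\})
\]
has circular chromatic number $n/d$ by a theorem of Vince \cite{Vin}. The two cyclic cases of the next lemma appear in \cite[Lemma 2.1]{KS}.

\begin{lemma}\label{lem:examples}
If $G$ has a section isomorphic to $D_8$, to $\Z/8\Z$, or to $\Z/p\Z$ for an odd prime $p$, then $G$ has a $3$-chromatic Cayley graph.
\end{lemma}

\begin{proof}
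By Lemma~\ref{lem:lift}, we need only treat the listed groups. On $\Z/p\Z$ take the $p$-cycle. On $\Z/8\Z$ take $\Cay(\Z/8\Z,\{\pm1,4\})$, which multiplication by $3$ identifies with $K_{8/3}$.

On $D_8=\langle a,b\mid a^2=b^2=(ab)^4=1\rangle$ take $S=\{a,b,(ab)^2\}$. The edges given by $a$ and $b$ form an $8$-cycle, and those given by $abab=baba$ join opposite vertices of that cycle. So this graph is also isomorphic to $\Cay(\Z/8\Z,\{\pm1,4\})$.
\end{proof}

We next identify the groups to which Lemma~\ref{lem:examples} does not apply. For finite groups, the following lemma can be read off from Iwasawa's description of $2$-groups with modular subgroup lattice; see \cite[Section 2.3]{Sch}. We give a direct proof that needs no finiteness.

\begin{lemma}\label{lem:dedekind}
Suppose that $\exp(G)$ divides $4$ and that $G$ has no section isomorphic to $D_8$. Then $y^{-1}xy\in\{x,x^{-1}\}$ for all $x,y\in G$.
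\end{lemma}

\begin{proof}
The hypotheses pass to every section of $G$. In such a section, elements $u,v$ with $u^2=v^2=1$ must commute, for otherwise $uv$ has order $4$ and $\langle u,v\rangle\cong D_8$. In particular,
\[
\Omega=\{g\in G\mid g^2=1\}
\]
is an abelian subgroup of $G$. It contains every square.

We claim that $\Omega$ is central. Let $a\in\Omega$ and $x\in G$. The element $x^2\in\Omega$ commutes with both $a$ and $x$, so we may form the section $\langle a,x\rangle/\langle x^2\rangle$. There the images of $a$ and $x$ square to $1$, and hence commute. It follows that $axa\in\{x,x^{-1}\}$. If $axa=x^{-1}$, then $(xa)^2=1$, so $x=(xa)a\in\Omega$ and $x^{-1}=x$. Thus $axa=x$ in both cases, proving the claim.

Now let $x,y\in G$. By the claim, $\langle x^2\rangle$ is central. Applying the claim to $G/\langle x^2\rangle$ shows that the image of $x$ is central in that quotient. Hence $y^{-1}xy\in x\langle x^2\rangle=\{x,x^{-1}\}$.
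\end{proof}

\section{Winding numbers of circular colorings}\label{sec:winding}

This section adapts the winding number used in \cite{KS} for $3$-colorings. Its extension to circular colorings and its homotopy invariance are well known; see \cite{DGMVZ,EM1,NPW}. We include the short proofs.

\subsection{The winding number}
Fix $2\leq r<4$ and put $\delta=\frac12-\frac1r$, so that $0\leq\delta<\frac14$. Let $f$ be a circular $r$-coloring of a graph $X$. For adjacent vertices $x$ and $y$ there is a unique real number $\eta(x,y)\in[-\delta,\delta]$ with
\begin{equation}\label{eq:eta}
f(y)-f(x)\equiv\tfrac12+\eta(x,y)\pmod 1.
\end{equation}
Negating this congruence shows that $\eta(y,x)=-\eta(x,y)$.

\begin{definition}
The \emph{winding number} of a closed walk $W=v_0v_1\cdots v_\ell$, where $v_\ell=v_0$, is
\[
\wind(W)=\sum_{i=1}^{\ell}\eta(v_{i-1},v_i).
\]
\end{definition}

\begin{lemma}\label{lem:winding}
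Let $W=v_0\cdots v_\ell$ be a closed walk in $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The number $\frac\ell2+\wind(W)$ is an integer.
\item If $\ell=4$, then $\wind(W)=0$.
\item If $W'=v'_0\cdots v'_\ell$ is a closed walk with $v'_i$ adjacent to $v_i$ for every $i$, then $\wind(W')=\wind(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq:eta} along $W$ gives (i). If $\ell=4$, then $\wind(W)$ is an integer of absolute value at most $4\delta<1$, which gives (ii). For (iii), apply (ii) to the closed walk $v_{i-1}v_iv'_iv'_{i-1}v_{i-1}$ to obtain
\[
\eta(v_{i-1},v_i)-\eta(v'_{i-1},v'_i)=\eta(v_{i-1},v'_{i-1})-\eta(v_i,v'_i).
\]
When we sum over $1\leq i\leq\ell$, the right side telescopes to $0$.
\end{proof}

\subsection{Translating walks in a normal Cayley graph}
Suppose now that $X=\Cay(G,S)$ is normal. Then $x$ is adjacent to $sx$ for every $s\in S$, because $x^{-1}sx\in S$. Also, right multiplication by any $g\in G$ is an automorphism of $X$, because $(xg)^{-1}(yg)$ is conjugate to $x^{-1}y$. Write $Wg$ for the image of a walk $W$ under this automorphism.

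\begin{proposition}\label{prop:translate}
If $X=\Cay(G,S)$ is connected and normal, then $\wind(Wg)=\wind(W)$ for every closed walk $W$ and every $g\in G$.
\end{proposition}

\begin{proof}
For $h\in G$ and $s\in S$, corresponding vertices of the closed walks $Wh$ and $Whs$ are adjacent. So $\wind(Whs)=\wind(Wh)$ by Lemma~\ref{lem:winding}(iii). Since $g$ is a product of elements of $S$, the result follows by induction.
\end{proof}

\section{Obstructions to colorability}\label{sec:obstructions}

We turn a coloring into a character by averaging $\eta$ over translates of an edge. Recall that $G$ is \emph{amenable} if it has a \emph{left-invariant mean}. This is a linear functional $F\mapsto\mathbb E_xF(x)$ on the bounded functions $G\to\R$ such that
\[
\inf F\leq\mathbb E_xF(x)\leq\sup F
\qquad\text{and}\qquad
\mathbb E_xF(gx)=\mathbb E_xF(x)\quad\text{for all }g\in G.
\]
On a finite group the ordinary average is such a mean. Every solvable group has one as well \cite{Pat}.

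\begin{proof}[Proof of Theorem~\ref{thm:character}]
A character $\phi$ with $\|\phi(s)\|\geq1/r$ on $S$ is itself a circular $r$-coloring, since $\phi(xs)-\phi(x)=\phi(s)$.

Conversely, let $f$ be a circular $r$-coloring, and define $\delta$ and $\eta$ as in Section~\ref{sec:winding}. For $s\in S$ put
\[
\alpha(s)=\tfrac12+\mathbb E_x\,\eta(x,sx).
\]
Then $\alpha(s)\in[\frac12-\delta,\frac12+\delta]=[\frac1r,1-\frac1r]$. It remains to show that $\alpha$, reduced modulo $1$, extends to a character.

Suppose that $s_\ell\cdots s_1=1$ with each $s_i\in S$. Setting $v_0=1$ and $v_i=s_iv_{i-1}$ gives a closed walk $W=v_0\cdots v_\ell$. By Proposition~\ref{prop:translate}, for every $x\in G$ we have
\[
\wind(W)=\wind(Wx)=\sum_{i=1}^{\ell}\eta(v_{i-1}x,\,s_iv_{i-1}x).
\]
By left invariance, the mean over $x$ of the $i$th summand is $\alpha(s_i)-\frac12$. Together with Lemma~\ref{lem:winding}(i), this yields
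\begin{equation}\label{eq:relation}
\alpha(s_1)+\cdots+\alpha(s_\ell)=\tfrac\ell2+\wind(W)\in\Z.
\end{equation}

Given $g\in G$, write $g=t_1\cdots t_m$ with $t_j\in S$, and set $\phi(g)=\sum_j\alpha(t_j)\bmod 1$. To see that this is well defined, fix one expression $g^{-1}=u_1\cdots u_n$ with $u_j\in S$. By \eqref{eq:relation}, every expression for $g$ gives the value $-\sum_j\alpha(u_j)\bmod1$. Concatenating expressions shows that $\phi$ is a homomorphism. Finally, $\|\phi(s)\|=\|\alpha(s)\|\geq1/r$ for $s\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $3$-chromatic graph has $2<\chi_c\leq3$, so (b) implies (a). Lemma~\ref{lem:examples} shows that (a) implies (c).

Assume (c). An element of infinite order would give a section $\Z/3\Z$. A finite order that does not divide $4$ is divisible by $8$ or by an odd prime, and would also give a forbidden section. So $\exp(G)$ divides $4$, and Lemma~\ref{lem:dedekind} shows that every subgroup of $G$ is normal. By the Dedekind--Baer theorem \cite[5.3.7]{Rob}, a nonabelian group with this property is isomorphic to $Q_8\times E\times A$, where $E$ is an elementary abelian $2$-group and $A$ is an abelian group whose elements have odd order. Here $A$ must be trivial, so (d) holds.

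Finally, assume (d). Every conjugate of an element $x\in G$ is then $x$ or $x^{-1}$. Indeed, a noncentral element $(q,e)$ of $Q_8\times E$ has just one other conjugate, namely $(q^{-1},e)=(q,e)^{-1}$. Let $S\subset G$ be symmetric and let $H=\langle S\rangle$. Then $S$ is normal in $H$, and $H$ is solvable, hence amenable. If $\chi_c(\Cay(G,S))<4$, Theorem~\ref{thm:character} gives a character $\phi$ of $H$ with $\|\phi(s)\|>\frac14$ for all $s\in S$. As $4\phi(s)=0$, this forces $\phi(s)=\frac12$. So $\phi$ is a proper $2$-coloring of $\Cay(H,S)$, and $\Cay(G,S)$ is bipartite. This proves (b).
\end{proof}

\begin{remark}\label{rem:binary}
The groups $G=Q_8\times E$ can also be reduced directly to the abelian case. Let $Z=\{\pm1\}\times E$ be the center. Define a bijection $\beta:G\to(G/Z)\times Z$ by $\beta(qz)=(qZ,z)$ for $q\in\{1,i,j,k\}$ and $z\in Z$. For all $x,y\in G$, the element $\beta(x)^{-1}\beta(y)$ is the image under $\beta$ of $x^{-1}y$ or of its inverse. Hence $\beta$ identifies $\Cay(G,S)$ with a Cayley graph on the elementary abelian $2$-group $(G/Z)\times Z$.
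\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Put $A=G/[G,G]$, and suppose first that $N$ is finite. Let $X=\Cay(G,S)$ be connected and normal, with $\chi_c(X)=r$. Every character of $G$ takes its values in $\frac1N\Z/\Z$, so the maximum over characters $\phi$ of $\min_{s\in S}\|\phi(s)\|$ is $d/N$ for some integer $d$. By Theorem~\ref{thm:character}, for $2\leq r'<4$ the graph $X$ has a circular $r'$-coloring exactly when $1/r'\leq d/N$. Since $2<r<4$, it follows that $r=N/d$.

Conversely, suppose that $N/r$ is an integer, and write $r=n/d$ in lowest terms. Then $n$ divides $N$. An abelian group of finite exponent is a direct sum of cyclic groups \cite[4.3.5]{Rob}, so $A$ maps onto $\Z/N\Z$, and hence $G$ maps onto $\Z/n\Z$. The graph $K_{n/d}$ is connected because $d$ is a unit modulo $n$. Lemma~\ref{lem:lift} now gives a connected normal Cayley graph on $G$ with $\chi_c=r$.

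Next suppose that $N=\infty$. We claim that some character has infinite order. Otherwise the compact dual group $\widehat A$ is the union of its closed subgroups $\{\phi\mid n\phi=0\}$, for $n\geq1$. By the Baire category theorem one of these is open, and so has finite index. Then $\widehat A$ has finite exponent. Since characters separate the points of $A$, so does $A$, a contradiction.

Let $\phi$ be a character of $G$ of infinite order. Its image $D$ is infinite and therefore dense in $\R/\Z$. Put $T=\{t\in D\mid\|t\|\geq1/r\}$. Every element of $D$ sufficiently close to $0$ is a difference of two elements of $T$, and these small elements generate $D$. So $\Cay(D,T)$ is connected. The inclusion of $D$ in $\R/\Z$ is a circular $r$-coloring of this graph. On the other hand, if $2\leq n/d<r$, then choosing a point of $D$ close enough to each $j/n$ gives a homomorphism $K_{n/d}\to\Cay(D,T)$. Thus $\chi_c(\Cay(D,T))=r$, and Lemma~\ref{lem:lift} applies again.

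For the last assertion, observe that when $N$ is finite, an integer $d$ with $N/3\leq d<N/2$ exists exactly when $N\notin\{1,2,4\}$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{Connected Cayley graphs}
By Theorem~\ref{thm:spectrum}, an abelian group with a $3$-chromatic Cayley graph has a connected one. This fails for nonabelian groups, so Theorem~\ref{thm:main}(a) cannot be restricted to connected graphs.

Let $P$ be the group of order $16$ generated by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. These are pairwise anticommuting involutions whose images form a basis of $P/\{\pm1\}\cong(\Z/2\Z)^3$. Every element of $P$ other than $\pm1$ and $\pm\sigma_j$ has square $-1$.

\begin{proposition}
The group $P$ has a $3$-chromatic Cayley graph, but no connected one.
\end{proposition}

\begin{proof}
The first claim holds because $\langle\sigma_1,\sigma_2\rangle\cong D_8$. For the second, suppose that $\Cay(P,S)$ is connected and non-bipartite and has a proper coloring $c:P\to\Z/3\Z$.

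\textit{Case 1: $-1\in S$.} If some $g\in S$ had order $4$, then $\langle g\rangle$ would induce a $K_4$. So $S\subset\{-1,\pm\sigma_1,\pm\sigma_2,\pm\sigma_3\}$. As $S$ generates $P$, we may assume after changing signs that $\sigma_1,\sigma_2,\sigma_3\in S$. The images of these three elements make $P/\{\pm1\}$ into a $3$-cube.

Label each vertex $\{x,-x\}$ of the cube with the color used on neither $x$ nor $-x$, and call an edge of the cube \emph{flat} if its ends have the same label. Put $\varepsilon(x)=c(-x)-c(x)\in\{\pm1\}$. If $(c(x),c(-x))=(0,1)$, then $(c(x\sigma_j),c(-x\sigma_j))$ is $(1,0)$, $(1,2)$, or $(2,0)$. By symmetry among the colors, it follows that $\varepsilon(x\sigma_j)=-\varepsilon(x)$ exactly when the corresponding edge is flat.

For $j\neq k$ we have $x\sigma_j\sigma_k\sigma_j\sigma_k=-x$, and $\varepsilon(-x)=-\varepsilon(x)$. So each face has an odd number of flat edges. Three flat edges would force a fourth, so each face has exactly one. The cube thus has three flat edges, and some vertex $v$ lies on none of them. Contracting the flat edge of a face through $v$ leaves a properly labeled triangle, so the two neighbors of $v$ on that face have different labels. Hence $v$ and its three neighbors carry four different labels, a contradiction.

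\textit{Case 2: $-1\notin S$.} Regard the image $\overline S$ of $S$ in $P/\{\pm1\}$ as a set of points of the Fano plane. In any partition of that plane into two parts, one part contains a line. If the complement of $\overline S$ contained a line, then $S$ would avoid a subgroup of index $2$ and the graph would be bipartite. So $\overline S$ contains a line. Let $H\leq P$ be the corresponding subgroup of order $8$.

The images of the $\sigma_j$ are not collinear, so some point of the line is a coset $\{g,g^{-1}\}\subset S$ with $g$ of order $4$. Choose $s,t\in S$ above the other two points. Then $st=g^{\pm1}$, so $\Cay(H,S\cap H)$ contains a triangle and is $3$-chromatic. Since $H$ has exponent $4$, Theorem~\ref{thm:main} gives $H\cong D_8$. Now $s$ and $t$ are reflections, their edges form an $8$-cycle, and $g^{\pm1}$ joins vertices at distance two on that cycle. The colors around the cycle must then have period $3$ as well as period $8$, which is impossible.
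\end{proof}

\begin{question}
Which finite groups have a connected $3$-chromatic Cayley graph?
\end{question}

\subsection{Circular chromatic numbers in exponent $4$}
Theorem~\ref{thm:EM} bounds the circular chromatic numbers of non-bipartite abelian Cayley graphs away from $2$ in terms of the exponent. No bound of this kind holds for general groups. The following construction stretches the example on $D_8$, which is the case $n=1$.

\begin{proposition}\label{prop:wreath}
For every $n\geq1$, there is a finite metabelian group of exponent $4$ with a connected Cayley graph $X$ satisfying $2<\chi_c(X)\leq2+\frac{2}{2n+1}$.
\end{proposition}

\begin{proof}
Let $V=(\Z/2\Z)^n$ and let $G=(\Z/2\Z)\wr V$. Its elements are pairs $(\lambda,x)$ with $\lambda:V\to\Z/2\Z$ and $x\in V$, and its product is
\[
(\lambda,x)(\mu,y)=(\lambda+\mu(\,\cdot+x),\,x+y).
\]
This group is metabelian of exponent $4$. Let $S=\{e_1,\ldots,e_n,a,z\}$ consist of the involutions that act on $(\lambda,x)$ by right multiplication as follows: $e_i$ changes the $i$th coordinate of $x$, $a$ changes the value $\lambda(x)$, and $z$ changes every value of $\lambda$.

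Write $|\cdot|$ for Hamming weight. The homomorphism $p(\lambda,x)=|\lambda|+|x|\bmod2$ is $1$ on $e_1,\ldots,e_n,a$ and $0$ on $z$. Since $e_1,\ldots,e_n,a$ generate $G$, the element $z$ is a word of even length in them. So $X=\Cay(G,S)$ is connected and non-bipartite.

Let $\mathbf0,\mathbf1\in V$ be the constant vectors, put $L=4n+4$, and define $\theta:G\to\Z/L\Z$ by
\[
\theta(\lambda,x)=
\begin{cases}
|x|&\text{if }(\lambda(\mathbf0),\lambda(\mathbf1))=(0,0),\\
2n+1-|x|&\text{if }(\lambda(\mathbf0),\lambda(\mathbf1))=(0,1),\\
2n+2+|x|&\text{if }(\lambda(\mathbf0),\lambda(\mathbf1))=(1,1),\\
4n+3-|x|&\text{if }(\lambda(\mathbf0),\lambda(\mathbf1))=(1,0).
\end{cases}
\]
Each $e_i$ changes $\theta$ by $\pm1$. The generator $a$ changes $\theta$ by $\pm1$ if $x\in\{\mathbf0,\mathbf1\}$ and preserves it otherwise. The generator $z$ changes $\theta$ by $L/2$. Hence $f=\theta/L+p/2$ sends adjacent vertices to points of $\R/\Z$ at distance at least $\frac12-\frac1L$. Therefore $\chi_c(X)\leq\frac{2L}{L-2}=2+\frac2{2n+1}$.
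\end{proof}

\subsection{Limitations of coloring by characters}
The hypotheses of Theorem~\ref{thm:character} on $r$, on normality, and on amenability are all needed. The theorem fails at $r=4$, since $K_4$ is a Cayley graph on $(\Z/2\Z)^2$ and no character of that group is injective. It fails without normality, since $D_8$ has a connected $3$-chromatic Cayley graph while its characters take only the values $0$ and $\frac12$.

For amenability, let $G$ be the free product of three groups of order $2$. Its characters also take only the values $0$ and $\frac12$. Like every non-elementary hyperbolic group, $G$ has a nonzero \emph{homogeneous quasimorphism} \cite{EF}. This is a function $q:G\to\R$ with $q(x^n)=nq(x)$ for all $n\in\Z$ and with $|q(xy)-q(x)-q(y)|$ bounded by a constant $C$. Such a function is constant on conjugacy classes.

Let $p:G\to\Z/2\Z$ be the parity of word length, and choose a square $g$ with $q(g)>0$. After rescaling $q$, we may assume that $C\leq\frac1{12}$ and $q(g)\leq\frac16$. Put
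\[
f=\tfrac12p+q\bmod1,\qquad S=\{s\in G\mid\|f(s)\|\geq\tfrac5{12}\}.
\]
The set $S$ is symmetric and normal. It contains the three generating involutions and some power of $g$, so $\Cay(G,S)$ is connected and non-bipartite. No character can therefore color it. Yet $\|f(xs)-f(x)\|\geq\frac5{12}-\frac1{12}=\frac13$ for all $x\in G$ and $s\in S$, so the graph is $3$-chromatic.

\subsection{More than three colors}
Krebs and Sankar also asked for an analogue of Theorem~\ref{thm:KS} for chromatic numbers $k\geq4$. We have not obtained one. For $k=5$ it would have to decide whether some Cayley graph on $(\Z/2\Z)^m$ is $5$-chromatic, which as far as we know is still open \cite{Bro,KS}. By Remark~\ref{rem:binary}, a $5$-chromatic Cayley graph on a finite group $Q_8\times E$ would be such an example.

For $k=4$, let $G$ be abelian of exponent $N\notin\{1,2,3,5,6,9\}$. If $N=\infty$, then Theorem~\ref{thm:spectrum} gives a $4$-chromatic Cayley graph on $G$. Otherwise there is an integer $d$ with $3<N/d\leq4$, and lifting $K_{N/d}$ gives one. We do not know what happens in exponent $3$. By Theorem~\ref{thm:character}, a Cayley graph $\Cay((\Z/3\Z)^m,S)$ is $3$-colorable exactly when $S$ avoids a subgroup of index $3$, but the theorem says nothing about four colors.

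\begin{question}
Is there a $4$-chromatic Cayley graph on $(\Z/3\Z)^m$ for some $m$?
\end{question}

\end{document}
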